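\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\glie}{\mathfrak{g}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\mlie}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\swapnumbers
\newtheorem{stmt}{}[subsection]
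\numberwithin{equation}{subsection}

\begin{document}

\title{Nilpotent centralizers in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a connected reductive group over an algebraically closed
  field of any characteristic $p>0$, and let $C$ be the centralizer of
  a nilpotent element of $\Lie(G)$ with a given Bala-Carter label. We
  show that (i) $C$ has a Levi factor, whose root datum is the one
  found in characteristic $0$ whenever $p\neq 2$, and (ii) $C/C^o$ is
  the quotient of the characteristic $0$ component group by a normal
  $p$-subgroup. We describe how the root datum can change when $p=2$,
  and we give a necessary and sufficient condition for both invariants
  to be unchanged. Statement (ii) also holds for the dense orbit of
  every Hesselink stratum.

  The proofs treat all root data and all primes at once. They use the
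  semistable locus, over $\Z$, of the degree $2$ part of the graded
  Lie algebra in place of the centralizer group scheme, which need not
  be flat.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main results}
\label{sub:main}

Let $E$ and $F$ be algebraically closed fields of characteristic $0$
and $p>0$ respectively, and let $G_E$ and $G_F$ be connected reductive
groups over these fields with the same root datum. We impose \emph{no
condition} on $p$. Centralizers and stabilizers carry their reduced
structure unless we call them schemes.

A \emph{Bala-Carter label} is the conjugacy class of a pair $(M,Q)$,
where $M$ is a Levi subgroup and $Q$ is a distinguished parabolic
subgroup of $M$. Such a pair is specified by sets of roots, so it makes
sense over any field. In every characteristic $Q$ has a dense orbit on
$\Lie(R_uQ)$, the Richardson orbit, and we say that the conjugates of
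its elements \emph{have label $(M,Q)$}. Different labels give different
nilpotent orbits; see \ref{stmt:parabolic}. In good characteristic
every nilpotent orbit has a label, while in bad characteristic there
may be further orbits.

Let $X_E\in\Lie(G_E)$ and $X_F\in\Lie(G_F)$ have the same label, and
let $C_E$ and $C_F$ be their centralizers. McNinch \cite{Mc} showed
that if $p$ is very good, or more generally if $G_F$ is $T$-standard,
then Levi factors of $C_E$ and $C_F$ have the same root datum and
$C_E/C_E^o\simeq C_F/C_F^o$. We determine what becomes of these two
statements for arbitrary $p$.

\begin{theoreml}
  \label{thm:A}
  The groups $C_E$ and $C_F$ have Levi factors $L_E$ and $L_F$. The
  character groups of maximal tori of $L_E$ and $L_F$ may be
  identified in such a way that the following hold.
  \begin{enumerate}
  \item[(a)] The normalizers of these tori in the possibly
    disconnected groups $L_E$ and $L_F$ induce the same group of
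    automorphisms of the character group.
  \item[(b)] If $p\ne 2$, the root data of $L_E^o$ and $L_F^o$ coincide.
  \item[(c)] If $p=2$ and $\alpha$ is a root of $L_E^o$, then $\alpha$
    or $2\alpha$ is a root of $L_F^o$, with the same reflection. The
    Weyl group of $L_E^o$ is normal in that of $L_F^o$, and its index
    is a power of $2$.
  \end{enumerate}
\end{theoreml}

\begin{theoreml}
  \label{thm:B}
  There is a surjective homomorphism $C_E/C_E^o\to C_F/C_F^o$ whose
  kernel is a $p$-group.
\end{theoreml}

Corollary \ref{sub:proof-A} lists the changes of root system that (c)
allows. The examples of \S\ref{sub:examples} show that (b) fails for
$p=2$, and that the kernel in Theorem \ref{thm:B} can be non-trivial,
even for adjoint groups and odd $p$.

The next result says exactly when nothing changes. The label
determines a grading $\glie_F=\bigoplus\glie_F(i)$ of $\Lie(G_F)$. We
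may take $X_F\in\glie_F(2)$, fixed by the maximal central torus $S$ of
$M$. Consider the $S$-module
\begin{equation*}
  \cc=\glie_F(2)/[\glie_F(0),X_F].
\end{equation*}

\begin{theoreml}
  \label{thm:C}
  \begin{enumerate}
  \item[(a)] The root data of $L_E^o$ and $L_F^o$ are isomorphic if
    and only if $S$ acts trivially on $\cc$.
  \item[(b)] These root data are isomorphic and
    $C_E/C_E^o\simeq C_F/C_F^o$ if and only if $\cc=0$.
  \end{enumerate}
\end{theoreml}

In very good characteristic $\cc=0$, and we recover McNinch's
theorems. Part (a) also shows that the root data agree for $p=2$ when
$2$ is good.

\subsection{Hesselink strata}

By work of Clarke and Premet \cite{CP}, the Hesselink strata of the
nilpotent cone of $\Lie(G_F)$ are indexed by the Bala-Carter labels, for
every $p$. A stratum may contain several orbits. Its dense orbit is
then a second natural counterpart of the orbit of $X_E$, and is the
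one reached by equidimensional sections. Let $\Sigma$ be the stratum
containing $X_F$.

\begin{theoreml}
  \label{thm:D}
  \begin{enumerate}
  \item[(a)] The orbit of $X_F$ is the only orbit that is closed in
    $\Sigma$. The centralizer of any element of $\Sigma$ outside this
    orbit has smaller rank than $C_F$.
  \item[(b)] The dense orbit of $\Sigma$ has the same dimension as the
    orbit of $X_E$. The component group of the centralizer of any of
    its elements is isomorphic to $C_F/C_F^o$.
  \end{enumerate}
\end{theoreml}

So $X_F$ represents the only orbit of $\Sigma$ for which Theorem
\ref{thm:A} could hold, while Theorem \ref{thm:B} holds at both ends of
$\Sigma$. When $G_F$ is simple of exceptional type, this covers every
nilpotent element. We do not determine the component groups of the
remaining orbits of a stratum. For simple groups such orbits occur only
in types $B$, $C$, $D$ with $p=2$.

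\subsection{Earlier work}

For adjoint groups in good characteristic, the isomorphism of component
groups was proved conceptually by McNinch and Sommers \cite{MS} and by
Premet \cite{Pr03}. The method of \cite{Mc} is to study the centralizer
scheme of an equidimensional nilpotent section. The proof given there
that this scheme is smooth has a gap, noticed by Booher; see
\cite[\S1.1]{Co22}. Hardesty \cite{Ha} proved smoothness, and the
isomorphism of component groups, for geometrically standard groups.
Cotner \cite{Co22} proved flatness, and smoothness modulo the center,
whenever $p$ is good and prime to the order of the fundamental group of
the derived group. See \cite{Co26} for what goes wrong without the
latter condition.

In bad characteristic, nilpotent centralizers in simple groups have been
computed case by case; see Hesselink \cite{He}, Holt and Spaltenstein
\cite{HS}, and Liebeck and Seitz \cite{LS}. The Dynkin types of the
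reductive parts, and the component groups, can be read from this work.
Our contribution is the general comparison with characteristic $0$, at
the level of root data and for all reductive groups, together with a
uniform proof. Premet \cite[\S2.4]{Pr25} observed from the tables for
exceptional groups that the type of the reductive part is independent
of $p$ when a stratum is a single orbit. Corollary \ref{sub:proof-A}
explains this, up to the change from $B_n$ to $C_n$. That change is the
phenomenon discovered by Prasad and Yu \cite{PY} for quasi-reductive
group schemes, and we use their theorem in proving Theorem \ref{thm:C}.

\subsection{Semistable vectors and group schemes}

In bad characteristic the orbits of $X_E$ and $X_F$ may have different
dimensions, so no flat centralizer scheme joins $C_E$ to $C_F$.
Following \cite{Pr03} and \cite{CP}, we consider the semistable locus
$Y\subset\glie(2)$ over $\Z$. We show in \S\ref{sec:semistable} that
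its $S$-fixed part is a single orbit in \emph{every} fiber. This lets us
specialize the normalizer of $S$ from $L_E$ to $L_F$, and then the root
subgroups, one at a time. Theorems \ref{thm:A} and \ref{thm:B} are
obtained in this way in \S\ref{sec:special}. Theorem \ref{thm:C} is
proved in \S\ref{sec:scheme}, and Theorem \ref{thm:D} in
\S\ref{sec:strata}.

The only case-by-case input in bad characteristic to the four theorems
is the finiteness of the number of nilpotent orbits. For Theorems
\ref{thm:A}--\ref{thm:C} it serves only to recognize the Richardson
orbit.

\section{Some recollections}

\subsection{Notation}

The letter $k$ denotes an algebraically closed field of any
characteristic. If $\mu$ is a cocharacter of a reductive group $H$, then
$P_H(\mu)$ is the parabolic subgroup of those $h$ for which
$\lim_{t\to0}\mu(t)h\mu(t)^{-1}$ exists. If $V$ is an $H$-module,
$V_{\mu>0}$ is the sum of the positive weight spaces of $\mu$. A
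function $\varphi$ has \emph{weight} $\chi$ if
$\varphi(hv)=\chi(h)\varphi(v)$. We use the same letter for a subtorus
of a split torus over $\Z$ and for its fibers.

\subsection{Orbits}

Let a connected reductive $k$-group $H$ act on an affine variety $Z$,
and let $z\in Z$. We use freely that $k[Z]^H$ is finitely generated,
that $Z\to\Spec k[Z]^H$ is surjective, and that invariants separate
disjoint closed stable subsets \cite{MFK}. If $H\cdot z$ is closed,
the stabilizer of $z$ has reductive identity component \cite{Ri}.

\begin{stmt}
  \label{stmt:kempf}
  \cite[Thm. 3.4, Cor. 3.5]{Ke}. Let $Z_0$ be a closed $H$-stable
  subset meeting the closure of $H\cdot z$, and let $S'\subset H$ be a
  torus fixing $z$. There is a cocharacter $\mu$ of $C_H(S')$ such that
  $\lim_{t\to0}\mu(t)z$ exists and lies in $Z_0$.
\end{stmt}

Indeed, Kempf's optimal parabolic subgroup contains $S'$, and each of its
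maximal tori has an optimal cocharacter.

\begin{stmt}
  \label{stmt:bmrt}
  \cite[Thm. 3.3]{BMRT}. If $z'=\lim_{t\to0}\mu(t)z$ exists and lies
  in $H\cdot z$, then $z'$ is conjugate to $z$ under $R_uP_H(\mu)$.
\end{stmt}

\begin{stmt}
  \label{stmt:finite}
  \cite{HS}, \cite[\S2.8]{Ja}. The group $H$ has finitely many
  nilpotent orbits in $\Lie(H)$.
\end{stmt}

\subsection{Schemes over the Witt vectors}
\label{sub:witt}

Our theorems are unaffected by extension of algebraically closed
fields. We may therefore suppose that $F$ is an algebraic closure of
$\mathbf{F}_p$, and that $E$ is an algebraic closure of the field of
fractions $K$ of the ring $\A$ of Witt vectors of $F$. Let $\OO$ be the
integral closure of $\A$ in $E$. It is a valuation ring with residue
field $F$, and a bar will denote reduction to $F$.

\begin{stmt}
  \label{stmt:lift}
  \cite[\S14.5]{EGA}. If $Z$ is flat and of finite type over $\A$, then
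  $Z(\OO)\to Z(F)$ is surjective.
\end{stmt}

\begin{stmt}
  \label{stmt:rigid}
  Let $H$ be a smooth affine $\A$-group scheme. Two elements of
  $H(\OO)$ of finite order prime to $p$ are conjugate if their
  reductions are conjugate in $H(F)$.
\end{stmt}

This follows from Hensel's lemma, because the transporter is smooth
\cite[Exp. XI, \S5]{SGA3}.

\begin{stmt}
  \label{stmt:PY}
  \cite[Thm. 1.2]{PY}. Let $\mathcal{G}$ be a flat affine $\A$-group
  scheme of finite type. Suppose that $\mathcal{G}_E$ and
  $(\mathcal{G}_F)^o_{\mathrm{red}}$ are connected reductive groups with
  isomorphic root data. Then $\mathcal{G}$ is a reductive group
  scheme, that is, it is smooth with connected reductive fibers.
\end{stmt}

\subsection{Labels in characteristic zero}
\label{sub:char0}

Let $G$ be the split reductive group scheme over $\Z$ with the given
root datum, with split maximal torus $T$, roots $\Phi$ and Lie algebra
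$\glie$. Fix a label $(M,Q)$ with $T\subset Q$, and put
$\mlie=\Lie(M)$. There is a cocharacter $\lambda$ of $T$, lying in the
coroot lattice of $M$, which takes the values $0$ and $2$ on suitable
simple roots of $M$ and satisfies $Q=P_M(\lambda)$. We write $\glie(i)$
and $\mlie(i)$ for its weight spaces. If $\lambda=0$ the nilpotent
element is $0$ and there is nothing to prove, so assume $\lambda\neq0$.
Let $S$ be the maximal central torus of $M$, and put
\begin{equation*}
  H=C_G(\lambda),\quad P=P_G(\lambda),\quad H_S=C_H(S)=H\cap M,\quad
  \hlie=\glie(0),\quad V=\glie(2).
\end{equation*}
Thus $V^S=\mlie(2)$ and $\Lie(R_uQ)=\mlie(\geq2)$. The following is part
of the Bala-Carter theory; see \cite[Ch. 5]{Ca} and \cite[\S\S3--5]{Ja}.

\begin{stmt}
  \label{stmt:char0}
  We have $\dim H_S-\dim S=\dim V^S$, and $H_S$ has a dense orbit on
  $V^S_E$. Let $v$ lie in this orbit.
  \begin{enumerate}
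  \item[(a)] There is a homomorphism $\SL_2\to M_E$ restricting to
    $\lambda$ on the diagonal torus whose differential takes the
    standard nilpotent element to $v$. In particular
    $(\ad v)^i:\glie_E(-i)\to\glie_E(i)$ is bijective for $i>0$, and
    $-\lambda$ is conjugate to $\lambda$ under the Weyl group of $M$.
  \item[(b)] The torus $S$ is maximal in the centralizer of $v$ in $G_E$.
  \item[(c)] The conjugacy class of $\lambda$ determines the label.
  \end{enumerate}
\end{stmt}

\section{Semistable vectors over $\Z$}
\label{sec:semistable}

\subsection{The semistable locus}

The results of this subsection are versions of results in \cite{Pr03}
and \cite{CP}, and determinants of the kind used below go back to Kac
\cite{Ka}. We include the short proofs.

For cocharacters $\mu,\nu$ of $T$ put
$\kappa(\mu,\nu)=\sum_{\alpha\in\Phi}\langle\alpha,\mu\rangle\langle\alpha,\nu\rangle$.
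This form is invariant under the Weyl group and positive definite on the
coroot lattice. Using bases of root vectors, define $\delta\in\Z[V]$ by
\begin{equation*}
  \delta(v)=\prod_{i>0}\det\bigl((\ad v)^i:\glie(-i)\to\glie(i)\bigr)^i .
\end{equation*}
It is homogeneous of positive degree, and non-zero by
\ref{stmt:char0}(a). For the action of $H$ it has weight
$\chi=\sum_{\alpha\in\Phi}\langle\alpha,\lambda\rangle\alpha$, so
$\langle\chi,\mu\rangle=\kappa(\lambda,\mu)$. Let $f$ be $\delta$
divided by the greatest common divisor of its coefficients, and let
$Y\subset V$ be the open subscheme where $f$ is invertible. Each $Y_k$
is a smooth irreducible affine variety.

If $v\in Y_E$ then $(\ad v)^2$ maps $\glie_E(-2)$ onto $V_E$, so
$[\hlie_E,v]=V_E$. Hence $Y_E$ is a single $H_E$-orbit. It contains the
$S$-fixed vector of \ref{stmt:char0}, so $\chi$ is trivial on $S$. Let
$H^\perp_k$ be the reduced identity component of the kernel of $\chi$
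in $H_k$. Then $H_k=H^\perp_k\cdot\lambda(\Gm)$, and $\lambda(t)$ acts on
$V$ by the scalar $t^2$.

\begin{stmt}
  \label{stmt:nullcone}
  For $v\in V_k$, the closure of $H_k^\perp\cdot v$ contains $0$ if and
  only if $f(v)=0$.
\end{stmt}

\begin{proof}
  One direction holds because $f$ is $H_k^\perp$-invariant. For the
  other, first let $k=E$. If $\varphi$ is a homogeneous
  $H_E^\perp$-invariant of positive degree, then a quotient
  $\varphi^a/f^b$ of degree $0$ is $H_E$-invariant, hence constant. So
  $\varphi$ vanishes wherever $f$ does, as required.

  For $\mu\in X_*(T)$ with $\langle\chi,\mu\rangle=0$, the morphism of
  $\Z$-schemes $H\times^{P_H(\mu)}V_{\mu>0}\to V$ is proper. Only
  finitely many submodules $V_{\mu>0}$ occur, so the union of the images
  is closed. By the Hilbert-Mumford criterion, its fiber over $k$ is
  the null cone of $H_k^\perp$. It therefore contains the generic
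  fiber of the hypersurface $f=0$. This generic fiber is dense in the
  hypersurface because $f$ is primitive.
\end{proof}

\begin{stmt}
  \label{stmt:unique}
  We have $k[Y]^H=k$. In particular $Y_k$ has exactly one closed
  $H_k$-orbit.
\end{stmt}

\begin{proof}
  By \ref{stmt:nullcone}, the function $f$ vanishes only at the vertex of
  the spectrum of the graded domain $R=k[V]^{H^\perp}$. So $R$ is
  finite over $k[f]$. Now $k[Y]^H$ is the degree $0$ part of $R[1/f]$,
  which is a domain finite over $k$.
\end{proof}

\subsection{Tori with a fixed point}
\label{sub:tori}

Write $W_H$ for the Weyl group of $(H,T)$, and put $Y^S=Y\cap V^S$.

\begin{stmt}
  \label{stmt:tori}
  \begin{enumerate}
  \item[(a)] A subtorus $S'\subset T$ which fixes a point of $Y_k$ is
    $W_H$-conjugate to a subtorus of $S$.
  \item[(b)] The variety $Y^S_k$ is non-empty.
  \end{enumerate}
\end{stmt}

\begin{proof}
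  (a) The restriction of $f$ to $V^{S'}$ is non-zero over $k$, hence over
  $E$. So $S'$ fixes a point of the orbit $Y_E$. By
  \ref{stmt:char0}(b) we have $hS'h^{-1}\subset S$ for some $h\in H_E$.
  Both $T$ and $h^{-1}Th$ are maximal tori of $C_{H_E}(S')$, so we may
  choose $h$ to normalize $T$.

  (b) Let $f_1$ be the restriction of $f$ to $V^S$, divided by the
  greatest common divisor of its coefficients. It has weight $\chi$ for
  $H_S$. Choose $v\in V^S_k$ with $f_1(v)\neq0$, and suppose that
  $f(v)=0$. By \ref{stmt:nullcone} and \ref{stmt:kempf}, some
  cocharacter $\mu$ of $H_k^\perp$ which centralizes $S$ satisfies
  $\lim_{t\to 0}\mu(t)v=0$. But $f_1(\mu(t)v)=f_1(v)$ for all $t$, and
  $f_1(0)=0$. This contradiction shows that $v\in Y_k^S$.
\end{proof}

From now on $X_k$ denotes a point of $Y^S_k$, and $L_k$ its stabilizer
in $H_k$. We check in \S\ref{sub:levi} that this agrees with the
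notation of the introduction.

\begin{prop}
  \begin{enumerate}
  \item[(a)] The variety $Y^S_k$ is a single $H_S$-orbit, and the
    stabilizer in $H_S$ of each of its points has identity component $S$.
  \item[(b)] For each subtorus $S'\subset S$, the orbit
    $C_H(S')\cdot X_k$ is closed in $Y_k$. In particular
    $H_k\cdot X_k$ is the closed orbit of $Y_k$.
  \item[(c)] The group $L_k^o$ is reductive, with maximal torus $S$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Take a point of the affine variety $Y^S_k$ whose $H_S$-orbit is
  closed. The identity component of its stabilizer is reductive. It
  contains $S$ as a central torus, and this torus is maximal by
  \ref{stmt:tori}(a). So the identity component is $S$. The orbit then
  has dimension $\dim H_S-\dim S=\dim V^S$, and is open as well as
  closed in the irreducible variety $Y^S_k$. This proves (a).

  Suppose that the orbit in (b) is not closed. By \ref{stmt:kempf}, some
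  cocharacter of $H_S$ takes $X_k$ to a limit in its boundary. This
  limit lies in $Y^S_k$, which contradicts (a) since
  $H_S\subset C_H(S')$. Finally (c) follows from (b) and
  \ref{stmt:tori}(a).
\end{proof}

\subsection{The instability parabolic and the Levi factor}
\label{sub:levi}

Put $Y^+=Y+\glie(>2)$. This is a $P$-stable open subscheme of
$\glie(\geq2)$. The next statement is a case of the Kirwan-Ness
criterion in the Kempf-Rousseau theory; cf.~\cite{CP}.

\begin{stmt}
  \label{stmt:parabolic}
  If $g\in G_k$ takes some point of $Y^+_k$ into $Y^+_k$, then
  $g\in P_k$. The sets $G_k\cdot Y^+_k$ attached to different labels are
  disjoint.
\end{stmt}

\begin{proof}
  Consider two labels, with data $\lambda_i$, $P_i$, $f_i$, $Y_i^+$ for
  $i=1,2$, and let $gy_2=y_1$ with $y_i\in Y_i^+(k)$. Write
  $g\in P_1\dot wP_2$, where $\dot w$ represents an element $w$ of the
  Weyl group. Changing $y_i$ within its $P_i$-orbit, we may suppose
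  that $\dot wy_2=y_1$. Let $v$ be the component of $y_1$ of
  $\lambda_1$-weight $2$. Every root occurring in $v$ takes a value
  $\geq2$ on $w\lambda_2$. So $\lim_{t\to0}\mu(t)v$ exists for
  $\mu=w\lambda_2-\lambda_1$. As
  $f_1(\mu(t)v)=t^{\kappa(\lambda_1,\mu)}f_1(v)$ and $f_1(v)\neq0$, we
  get $\kappa(\lambda_1,\mu)\geq0$. By symmetry
  $\kappa(w\lambda_2,-\mu)\geq0$. Adding, we find
  $\kappa(\mu,\mu)\leq0$, so $w\lambda_2=\lambda_1$.

  The labels are thus equal by \ref{stmt:char0}(c). If
  $\lambda_1=\lambda_2=\lambda$, then $w\in W_H$ and so $g\in P_k$.
\end{proof}

\begin{stmt}
  \label{stmt:richardson}
  The set $(Y_k^+)^S=Y_k^S+\mlie_k(>2)$ is the Richardson orbit of $Q_k$.
  In particular $X_k$ has label $(M,Q)$.
\end{stmt}

\begin{proof}
  This set is open in $\Lie(R_uQ_k)$. By \ref{stmt:finite} and
  \ref{stmt:parabolic} it consists of finitely many orbits of
  $M\cap P=Q$, so one orbit $\Omega$ is open. By Proposition
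  \ref{sub:tori}(a), $\Omega$ projects onto $Y^S_k$. For $v\in Y_k^S$,
  the intersection of $\Omega$ with $v+\mlie_k(>2)$ is an orbit of
  $J\ltimes R_uQ_k$, where $J$ is the stabilizer of $v$ in $H_S$. Since
  $J^o=S$ acts trivially on $\mlie_k$, this intersection is a finite
  union of $R_uQ_k$-orbits. Orbits of unipotent groups on affine
  varieties are closed. So the intersection is closed, open and
  non-empty, hence equal to $v+\mlie_k(>2)$.
\end{proof}

\begin{stmt}
  \label{stmt:levi}
  The group $L_k$ is a Levi factor of $C_k=C_{G_k}(X_k)$. In particular
  $C_k/C_k^o\simeq L_k/L_k^o$.
\end{stmt}

\begin{proof}
  We have $C_k\subset P_k$ by \ref{stmt:parabolic}, and $\lambda$
  normalizes $C_k$ because $X_k$ is an eigenvector. So the projection
  $c\mapsto\lim_{t\to0}\lambda(t)c\lambda(t)^{-1}$ is a retraction of
  $C_k$ onto $L_k$. Thus $C_k=L_k\ltimes(C_k\cap R_uP_k)$ as algebraic
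  groups. The second factor is unipotent, and it is connected because
  $\lambda$ contracts it to the identity. Now apply Proposition
  \ref{sub:tori}(c).
\end{proof}

\section{Specialization}
\label{sec:special}

Recall the rings $\A\subset\OO$ of \S\ref{sub:witt}. Lift a point of
$Y^S_F$ to a section $X\in V^S(\A)$. Then $X\in Y^S(\A)$, and we take
its two values as $X_E$ and $X_F$. For $k\in\{E,F\}$ write
$A_k=L_k/L_k^o$, and let $\Phi_k\subset X^*(S)$ be the set of roots of
$L_k^o$, with Weyl group $W_k$.

\subsection{The normalizer of $S$}

Let $W_S$ be the group of automorphisms of $S$ induced by those elements of
$W_H$ which preserve $S$. By conjugacy of maximal tori in $H_S$, the group
$N_{H_k}(S)$ is the union of the cosets $\dot wH_{S,k}$ for $w\in W_S$,
where $\dot w\in N_H(T)(\Z)$ induces $w$. Each $\dot w$ preserves $Y^S$,
so Proposition \ref{sub:tori}(a) gives:

\begin{stmt}
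  \label{stmt:weyl}
  For every $k$, the image of $N_{L_k}(S)$ in the automorphism group of
  $S$ is $W_S$. It contains $W_k$ as a normal subgroup.
\end{stmt}

Let $\Gamma$ be the group of those elements of $H(\OO)$ which fix $X$
and normalize $S$.

\begin{stmt}
  \label{stmt:gamma}
  \begin{enumerate}
  \item[(a)] Reduction maps $\Gamma$ onto $N_{L_F}(S)$.
  \item[(b)] We have $N_{L_E}(S)=S(E)\cdot\Gamma$.
  \end{enumerate}
\end{stmt}

\begin{proof}
  (a) The orbit map $H_S\to Y^S$ of $X$ is a morphism of smooth
  $\A$-schemes. On each geometric fiber it maps a group onto a
  homogeneous space, so it is flat on fibers, and hence flat. Let
  $\dot w\bar h\in N_{L_F}(S)$ with $\bar h\in H_S(F)$. Then $\bar h$ is
  a point of the fiber of the orbit map over the section
  $\dot w^{-1}X$. This fiber is flat over $\A$, so by \ref{stmt:lift}
  it has an $\OO$-point $h$ lifting $\bar h$. Now $\dot wh\in\Gamma$.

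  (b) By (a) and \ref{stmt:weyl}, $\Gamma$ maps onto $W_S$. It is thus
  enough to consider an element $n\in H_S(E)$ fixing $X$. We adapt
  Mumford's proof that the action on stable points is proper
  \cite[Ch. 2]{MFK}. The Cartan decomposition over a finite extension of
  $K$, with uniformizer $\pi$, gives $n=h_1\mu(\pi)h_2$ with
  $h_1,h_2\in H_S(\OO)$ and $\mu\in X_*(T)$. The points $v=h_2X$ and
  $\mu(\pi)v=h_1^{-1}X$ both lie in $Y^S(\OO)$. Comparing the values of
  $f$ shows that $\langle\chi,\mu\rangle=0$. The integrality of
  $\mu(\pi)v$ shows that the components of $\bar v$ of negative
  $\mu$-weight vanish. Thus $v_0=\lim_{t\to0}\mu(t)\bar v$ exists, and
  $f(v_0)=f(\bar v)\neq0$. So $\mu$ fixes the point $v_0\in Y^S_F$, and
  $\mu\in X_*(S)$ by Proposition \ref{sub:tori}(a). As $S$ is central in
  $H_S$, we get $n=\mu(\pi)h_1h_2$ with $h_1h_2\in\Gamma$.
\end{proof}

\subsection{Root subgroups}

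For the conclusion of the next statement, compare \cite[Cor. 2.4]{PY}.
We do not assume that $L_E$ and $L_F$ have the same dimension.

\begin{stmt}
  \label{stmt:roots}
  Let $\alpha\in\Phi_E$. There are $\beta\in\Phi_F$ and $q\in\{1,2\}$
  with $\beta=q\alpha$ and $\alpha^\vee=q\beta^\vee$, and $q=1$ unless
  $p=2$. The reflection $s_\alpha=s_\beta$ is induced by an element
  $n_\alpha\in\Gamma\cap L_E^o$ with $\bar n_\alpha\in L_F^o$.
\end{stmt}

\begin{proof}
  Let $x_{\pm\alpha}:\Ga\to L_E^o$ come from the standard homomorphism
  $\SL_2\to L_E^o$ attached to $\alpha$. Fix a closed embedding
  $H\subset\GL_n$ over $\Z$. The entries of $x_{\pm\alpha}(t)-1$ are
  polynomials in $t$ without constant term. The value group of $\OO$ is
  divisible, so there are $a,b\in E^\times$ such that
  \begin{equation*}
    u_+(t)=x_\alpha(at)\quad\text{and}\quad u_-(t)=x_{-\alpha}(bt)
  \end{equation*}
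  have coefficients in $\OO$ and non-constant reductions. These
  reductions are homomorphisms $\bar u_\pm:\Ga\to L_F^o$ with
  $s\bar u_\pm(t)s^{-1}=\bar u_\pm(\alpha(s)^{\pm1}t)$ for $s\in S$.

  The image of $\bar u_+$ is a connected unipotent group of dimension
  $1$ normalized by the maximal torus $S$. It is therefore a root
  subgroup $U_\beta$ of $L_F^o$. In a coordinate on $U_\beta$, the map
  $\bar u_+$ is an additive polynomial, which by equivariance is a
  monomial. So $\beta=q\alpha$ for a power $q$ of $p$. Likewise the
  image of $\bar u_-$ belongs to a root which is a negative multiple
  of $\alpha$, so it is $U_{-\beta}$.

  Put $c=ab$. A computation in $\SL_2$ gives
  \begin{equation*}
    u_+(r)u_-(t)=u_-(t/d)\,\alpha^\vee(d)\,u_+(r/d),\qquad d=1+crt\neq0 .
  \end{equation*}
  If $c$ lay in the maximal ideal of $\OO$, reducing this identity for
  $r,t\in\OO$ would show that $U_\beta$ and $U_{-\beta}$ commute, which
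  is false. So $c^{-1}\in\OO$, and
  \begin{equation*}
    n_\alpha=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a)
    =u_+(1)u_-(-c^{-1})u_+(1)
  \end{equation*}
  lies in $\Gamma\cap L_E^o$ and induces $s_\alpha$. Its reduction lies in
  the group generated by $U_{\pm\beta}$, and acts non-trivially on
  $S$. Hence $s_\alpha=s_\beta$, which gives $\alpha^\vee=q\beta^\vee$.
  Finally $2=q\langle\alpha,\beta^\vee\rangle$, so $q$ divides $2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
\label{sub:proof-B}

By \ref{stmt:levi} it is enough to compare $A_E$ with $A_F$. Every
component of $L_k$ meets $N_{L_k}(S)$. So $\Gamma$ maps onto both $A_E$
and $A_F$, by \ref{stmt:gamma}. The kernel $\Gamma\cap L_E^o$ of the first
map is generated by $S(\OO)$ and the elements $n_\alpha$, because the
$n_\alpha$ generate $W_E$ and $S$ is its own centralizer in $L_E^o$. By
\ref{stmt:roots} these generators reduce into $L_F^o$. We obtain a
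surjective homomorphism
\begin{equation*}
  \spe:A_E\to A_F .
\end{equation*}
Let $\Theta$ be its kernel. Suppose that $a\in\Theta$ has prime order
$\ell\neq p$, and let $\gamma\in\Gamma$ represent $a$.

We may suppose that $\gamma$ has order a power of $\ell$. Indeed,
$\Gamma/S(\OO)$ is finite, so some power $\gamma^m$ lies in $S_1(\OO)$,
where $S_1$ is the largest subtorus of $S$ centralized by $\gamma$. The
group $S_1(\OO)$ is divisible, so after multiplying $\gamma$ by one of
its elements we have $\gamma^m=1$. Now replace $\gamma$ by its
$\ell$-part.

Then $\bar\gamma$ is a semisimple element of $L_F^o$, so it is conjugate
to an element of $S(F)$. Lift the latter to an element $s\in S(\OO)$ of
the same order. By \ref{stmt:rigid} we have $\gamma=hsh^{-1}$ for some
$h\in H(E)$. Thus $X$ and $h^{-1}X$ both lie in the irreducible variety
$Y_E^s$ of fixed points of $s$. For $v\in Y_E^s$, the equality
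$[\hlie_E,v]=V_E$ implies $[\hlie_E^s,v]=V_E^s$, since $s$ is semisimple.
So every orbit of $C_{H_E}(s)$ on $Y_E^s$ is open, and there is only
one. Write $h^{-1}X=zX$ with $z\in C_{H_E}(s)$. Then $hz\in L_E$ and
$\gamma=(hz)s(hz)^{-1}\in L_E^o$. So $a=1$, a contradiction. Hence
$\Theta$ is a $p$-group. \qed

\subsection{Proof of Theorem \ref{thm:A}}
\label{sub:proof-A}

The Levi factors are given by \ref{stmt:levi}, and $S$ is a maximal
torus of both. Part (a) is \ref{stmt:weyl}. By \ref{stmt:roots} we have
$W_E\subset W_F$, and $W_E$ is normal in $W_S$. By \ref{stmt:gamma}(a),
$W_F$ is the image in $W_S$ of the group of those $\gamma\in\Gamma$ with
$\bar\gamma\in L_F^o$. So $W_F/W_E$ is the image of $\Theta$ under the
natural map $A_E\to W_S/W_E$, and is a $p$-group. With
\ref{stmt:roots}, this proves (c).

Let $p$ be odd. Then $W_F/W_E$ is a group of odd order generated by
involutions, so $W_F=W_E$. Thus for $\beta\in\Phi_F$ the reflection
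$s_\beta$ lies in $W_E$, and $\beta$ is proportional to some
$\alpha\in\Phi_E$. By \ref{stmt:roots}, $\alpha$ is a root of $L_F^o$ with
the same coroot as in $L_E^o$. So $\beta=\pm\alpha$, and (b) follows.
\qed

\begin{cor}
  Let $p=2$. Let $\Psi$ be an irreducible component of $\Phi_F$, and
  let $\Psi_E$ be the set of roots in $\Phi_E$ proportional to a root
  of $\Psi$. Then one of the following holds:
  \begin{enumerate}
  \item[(i)] $\Psi=\Psi_E$;
  \item[(ii)] $\Psi_E$ has type $B_n$ with $n\geq1$, and $\Psi$ is
    obtained by doubling its short roots;
  \item[(iii)] the types of $(\Psi_E,\Psi)$ are $(D_n,B_n)$ or
    $(D_n,C_n)$ with $n\geq2$, $(A_2,G_2)$, $(\emptyset,A_1)$ or
    $(\emptyset,B_2)$.
  \end{enumerate}
  Case (iii) does not occur if $Y_F$ is a single $H_F$-orbit, in
  particular if $G_F\cdot Y_F^+$ is a single $G_F$-orbit.
\end{cor}

\begin{proof}
  Call $\beta\in\Psi$ \emph{old} if $s_\beta\in W_E$. Suppose first
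  that all roots are old. If $q=2$ for some $\alpha\in\Psi_E$, then
  $\alpha^\vee$ is even on all of $\Psi_E$, so $\alpha$ is a short root in
  type $B_n$. This gives (i) or (ii).

  Otherwise, since $W_E$ is normal in $W_F$, the old roots are the long
  roots, the short roots, or none. The quotient of the Weyl group of
  $\Psi$ by the old reflections is the Weyl group of the simple roots
  which are not old. It is a $2$-group, so these simple roots form a
  system of type $A_1$ or $B_2$. This gives (iii).

  If $Y_F$ is a single orbit then $\dim L_F=\dim L_E$, so every root is
  old. The last assertion now follows from \ref{stmt:parabolic}.
\end{proof}

\section{The stabilizer group scheme}
\label{sec:scheme}

\subsection{Proof of Theorem \ref{thm:C}}
\label{sub:proof-C}

Let $\LL$ be the stabilizer scheme of $X$ in $H$ over $\A$. Its generic
fiber is a form of $L_E$, and $(\LL_F)_{\mathrm{red}}=L_F$. The map
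$\ad X:\hlie\to V$ is $S$-equivariant, and is surjective over $E$. Over
$F$ it has kernel $\Lie(\LL_F)$ and cokernel $\cc$. So for each
$\nu\in X^*(S)$,
\begin{equation*}
  (*)\qquad \dim\Lie(\LL_F)_\nu=\dim\Lie(L_E)_\nu+\dim\cc_\nu .
\end{equation*}

Suppose that $S$ acts trivially on $\cc$. Since
$\Lie(L_F)\subset\Lie(\LL_F)$, we get $\Phi_F\subset\Phi_E$ from $(*)$.
As $\Phi_E$ is reduced, \ref{stmt:roots} now shows that the two root data
coincide.

Suppose conversely that the root data are isomorphic. Then
$\dim L_F=\dim L_E$, so the closed orbit $H_F\cdot X_F$ is all of $Y_F$.
As in the proof of \ref{stmt:gamma}(a), the orbit map $H\to Y$ is flat.
Hence $\LL$ is flat over $\A$. Let $\LL'\subset\LL$ be the schematic
closure of the identity component of $\LL_K$. It is a flat subgroup
scheme containing $S$, and it is normal because $\LL$ is flat. Its closed
fiber has dimension $\dim L_F$, and so has reduced identity component
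$L_F^o$. By \ref{stmt:PY}, $\LL'$ is a reductive group scheme. In
particular $\Lie(\LL'_F)$ and $\Lie(L_E)$ have the same $S$-character.
Since $S\subset\LL'_F$, the torus $S$ acts trivially by conjugation on
$\LL_F/\LL'_F$, and hence on $\Lie(\LL_F)/\Lie(\LL'_F)$. Now $(*)$ gives
$\cc_\nu=0$ for $\nu\neq0$. This proves (a).

Next suppose that $\cc=0$. By (a) the root data agree and $\LL$ is flat.
By $(*)$ its closed fiber is smooth. So $\LL$ is smooth, and the
identity components of its fibers form an open subgroup scheme $\LL^o$. If
$\gamma\in\Gamma$ reduces into $L_F^o$, then the morphism
$\gamma:\Spec(\OO)\to\LL$ takes the closed point into $\LL^o$, and so
factors through $\LL^o$. Thus $\gamma\in L_E^o$, and $\spe$ is an
isomorphism.

Finally suppose that the root data are isomorphic and that
$A_E\simeq A_F$. Then $\spe$ is bijective. Choose representatives
$\gamma_1,\dots,\gamma_r\in\Gamma$ for $A_E$. The scheme $\LL_\OO$ is
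flat, so its generic fiber is schematically dense. Hence $\LL_\OO$ is
reduced, and is the union of the closed subschemes $\gamma_i\LL'_\OO$.
These are disjoint, since their closed fibers $\bar\gamma_iL_F^o$ are
distinct components of $L_F$. So $\LL_\OO$ is smooth, and $\cc=0$ by
$(*)$. \qed

\begin{cor}
  If $p$ is good for $G$, the root data of $L_E^o$ and $L_F^o$ coincide.
\end{cor}

\begin{proof}
  By Theorem \ref{thm:A} we may suppose that $p=2$, so that all
  components of $\Phi$ have type $A$. The part of $\ad X_F:\hlie_F\to V_F$
  of non-zero $S$-weight involves only root spaces, so its surjectivity
  depends only on the root system and the label. For a product of
  general linear groups we have $\cc=0$ by \cite[\S5.8]{Ja}.
\end{proof}

\subsection{Examples}
\label{sub:examples}

The groups in these examples are known; cf.~\cite{He} and \cite{LS}.

(1) Let $G=\Sp_{2n}$ and $p=2$, and take the orbit with Jordan type
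$(2^n)$, where $n\geq2$. Then $H=\GL_n$ acts on the symmetric matrices
$V$ by $v\mapsto hvh^t$, and $Y$ consists of the invertible ones. So
$L_E=\operatorname{O}_n$. Put $m=\lfloor n/2\rfloor$. We may take for $X$
the orthogonal sum of $m$ copies of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, together
with $(1)$ if $n$ is odd. For $n$ even, $X_F$ is alternating. For $n$
odd, its isotropic vectors form a hyperplane on which it is alternating
and non-degenerate. In both cases $L_F=\Sp_{2m}$. So $\SO_{2m}$ and
$\SO_{2m+1}$ are both replaced by $\Sp_{2m}$, and $\Theta$ has order $2$.

(2) Let $G$ have type $G_2$, with short simple root $\alpha$ and long
simple root $\beta$, and take the label $G_2(a_1)$. Here $S=1$ and $A_E$
is the symmetric group of degree $3$. The root vectors
$e_{\beta+i\alpha}$, $0\leq i\leq3$, identify $V$ with the lattice of
cubics $ax^3+3bx^2y+3cxy^2+dy^3$, and $Y$ is defined by the
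non-vanishing of
\begin{equation*}
  a^2d^2-6abcd-3b^2c^2+4ac^3+4b^3d .
\end{equation*}
So we may take $X=e_\beta+e_{\beta+3\alpha}$. The map $\ad X$ takes
$e_\alpha$ and $e_{-\alpha}$ to $\pm e_{\beta+\alpha}$ and
$\pm e_{\beta+2\alpha}$. It takes $\Lie(T)$ onto a sublattice of index $3$
in the span of $e_\beta$ and $e_{\beta+3\alpha}$. Thus $\cc\neq0$
exactly when $p=3$. Theorems \ref{thm:B} and \ref{thm:C} show that $A_F$
has order $2$ for $p=3$, and that $A_F\simeq A_E$ for all other $p$.

(3) In type $F_4$ the groups $A_E$ are symmetric groups of degree $1$,
$2$ or $4$, and in type $E_8$ of degree $1$, $2$, $3$ or $5$
\cite[\S13.1]{Ca}. So $\Theta=1$ for $F_4$ with $p=3$ and for $E_8$ with
$p=5$. For these bad primes both of McNinch's statements hold unchanged,
for every label.

\section{The component group along a stratum}
\label{sec:strata}

In this section all groups and varieties are over $F$ unless we say
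otherwise, and we write $X$ and $L$ for $X_F$ and $L_F$. In view of
\ref{stmt:nullcone}, the set $\Sigma=G\cdot Y^+$ is the Hesselink stratum
attached to $\lambda$ in \cite{CP}. By \ref{stmt:parabolic}, its
$G$-orbits correspond to the $P$-orbits on $Y^+$, and the centralizer of
a point of $Y^+$ lies in $P$. By \ref{stmt:finite} these orbits are
finite in number. So each is stable under scalar multiplication, and
one $P$-orbit $\Omega\subset Y^+$ is open.

\subsection{The closed orbit}

\begin{stmt}
  \label{stmt:closed}
  Let $y\in Y^+$. The closure of $P\cdot y$ contains $X$. If $y$ is not
  conjugate to $X$, then $C_G(y)$ has rank less than $\dim S$.
\end{stmt}

\begin{proof}
  The component $y_2\in Y$ of $y$ is the limit of $t^{-2}\lambda(t)y$.
  The closure of $H\cdot y_2$ contains $X$, by \ref{stmt:unique} and
  Proposition \ref{sub:tori}(b).

  After conjugating by $P$, we may suppose that a maximal torus $S'$ of
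  $C_G(y)$ lies in $T$. Then $S'$ fixes $y_2$, so by
  \ref{stmt:tori}(a) we may suppose that $S'\subset S$. If $S'=S$, then
  $y$ is conjugate to $X$ by \ref{stmt:richardson}.
\end{proof}

\subsection{The dense orbit}

Fix $y\in\Omega$, and let $B=C_G(y)/C_G(y)^o$.

\begin{stmt}
  \label{stmt:codim}
  The complement of $\Omega$ in $Y^+$ has codimension at least $2$.
\end{stmt}

\begin{proof}
  Otherwise there is a non-zero polynomial $\varphi$ on $\glie(\geq2)$,
  of some weight $\psi$ for $P$, which has a zero in $Y^+$. Take an
  automorphism of $G$ acting on $T$ by inversion, and compose it with an
  element of the Weyl group of $M$ taking $-\lambda$ to $\lambda$; see
  \ref{stmt:char0}(a). The resulting automorphism $\sigma$ fixes
  $\lambda$ and acts on $S$ by inversion. So
  $\varphi'=\varphi\cdot(\varphi\circ d\sigma)$ is a non-zero polynomial
  whose weight $\psi'=\psi+\psi\circ\sigma$ is trivial on $S$.

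  Regard $\psi'$ as a character of $H$ over $\Z$. It is trivial on
  $L_E^o$, so some positive multiple $m\psi'$ is trivial on $L_E$. Thus
  $Y_E=H_E/L_E$ carries a nowhere vanishing function $u$ of weight
  $m\psi'$, which we may take to be defined over $\Q$. By Gauss's lemma
  we may scale $u$ so that it is a unit of $\Z[V][1/f]$. Reduce $u$ modulo
  $p$ and pull it back to $Y^+$. Then $\varphi'^m/u$ is a non-zero
  $P$-invariant regular function on $Y^+$. It is constant because
  $\Omega$ is dense, yet it has a zero. This is a contradiction.
\end{proof}

\begin{stmt}
  \label{stmt:upper}
  There is a surjective homomorphism $A_F\to B$.
\end{stmt}

\begin{proof}
  Since $\Omega$ is stable under scalars, there are a cocharacter $\nu$ of
  $P$ and $n>0$ with $\nu(t)y=t^{2n}y$. Let $\hat P=P\times\Gm$ act on
  $Y^+$, the second factor acting by the scalar $t^{-2n}$. The
  stabilizer scheme $\hat\C$ of $y$ in $\hat P$ is the semidirect product
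  of its stabilizer scheme in $P$ with the image of
  $t\mapsto(\nu(t),t)$. So $\hat\C$ has component group $B$, and
  $\hat P/\hat\C^o\to\Omega$ is a connected \'etale Galois cover with
  group $B$. Let $\tilde Y^+$ be the normalization of $Y^+$ in this
  cover. The commuting actions of $\hat P$ and $B$ extend to
  $\tilde Y^+$. By \ref{stmt:codim} and purity of the branch locus
  \cite[Exp. X, Thm. 3.1]{SGA1}, the map $\tilde Y^+\to Y^+$ is \'etale,
  and so is a $B$-torsor.

  The cocharacter $\tau(t)=(\lambda(t)^n,t)$ of $\hat P$ fixes $Y$
  pointwise and contracts $Y^+$ onto $Y$. Its weights on $F[Y^+]$
  therefore all have one sign, and the same holds for the integral
  extension $F[\tilde Y^+]$. So $\tau$ retracts $\tilde Y^+$ onto its fixed
  locus, which is the preimage $\tilde Y$ of $Y$. Hence $\tilde Y$ is
  irreducible.

  Each $H$-invariant function on $\tilde Y$ is integral over
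  $F[Y]^H=F$, as one sees by forming the polynomial whose roots are its
  $B$-conjugates. It is therefore constant, and $\tilde Y$ has just one
  closed $H$-orbit. The preimage of $H\cdot X$ is closed and consists of
  orbits of equal dimension, so it is this orbit. Thus $L$ acts
  transitively on the fiber over $X$. This fiber is a $B$-torsor and the
  two actions commute, which gives the required homomorphism.
\end{proof}

\begin{stmt}
  \label{stmt:lower}
  We have $\#A_F\leq\#B$.
\end{stmt}

\begin{proof}
  The component $y_2$ of $y$ lies in a dense $H$-orbit of $Y$. By
  \ref{stmt:kempf}, after replacing $y$ by an $H$-conjugate, we have
  $\lim_{t\to0}\mu(t)y_2=X$ for a cocharacter $\mu$ of $H$. Then $\mu$
  fixes $X$, and conjugating by $L^o$ we may suppose that
  $\mu\in X_*(S)$. Put $H_\mu=C_H(\mu)$, $P_\mu=P_H(\mu)$ and
  $J=L\cap H_\mu$, and consider the map
  \begin{equation*}
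    D=(H_\mu/J^o)\times V_{\mu>0}\to Y,\qquad (hJ^o,v)\mapsto hX+v .
  \end{equation*}
  It takes values in $Y$ because $\langle\chi,\mu\rangle=0$. It is finite
  because $H_\mu\cdot X$ is closed in $Y$, by Proposition
  \ref{sub:tori}(b). The action of $P_\mu$ on its image lifts to $D$,
  where $P_\mu$ acts on the first coordinate through $H_\mu$. We obtain a
  proper $H$-equivariant map
  \begin{equation*}
    \rho:Z=H\times^{P_\mu}D\to Y
  \end{equation*}
  with $Z$ irreducible. Its image contains $y_2$, so $\rho$ is
  surjective.

  If $hX+v\in H\cdot X$, then \ref{stmt:bmrt} shows that $(hJ^o,v)$ is
  conjugate to $(hJ^o,0)$ under $R_uP_\mu$. So $\rho^{-1}(H\cdot X)$ is a
  single $H$-orbit, and $\rho^{-1}(X)$ is a single $L$-orbit. The
  stabilizer of the point $(J^o,0)$ is $J^o\ltimes(L\cap R_uP_\mu)$, which
  is connected because $\mu$ contracts the second factor. Hence
  $\rho^{-1}(X)$ has exactly $\#A_F$ connected components.

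  The Stein factorization of $\rho$ is thus a finite surjective
  $H$-equivariant map $Y'\to Y$, with $Y'$ irreducible, whose fiber over
  $X$ has $\#A_F$ points. Let $d$ be its separable degree. Since $Y$ is
  normal, no fiber has more than $d$ points, so $\#A_F\leq d$.

  The $P$-variety $Y'\times_YY^+\simeq Y'\times\glie(>2)$ is irreducible.
  All orbits in the preimage of $\Omega$ are open, so this preimage is
  a single orbit. Hence $C_G(y)$ acts transitively on the $d$ points
  over $y$, and $d\leq\#B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

By \ref{stmt:closed}, the orbit of $X$ lies in the closure of every
orbit of $\Sigma$. So it is the only orbit closed in $\Sigma$, and the
assertion on ranks is also contained in \ref{stmt:closed}. Since
$C_G(y)\subset P$, the orbit of $y$ has dimension
$\dim G/P+\dim\glie(\geq2)$. The same formula holds for the orbit of
$X_E$. Finally $B\simeq A_F$ by \ref{stmt:upper} and \ref{stmt:lower}.
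\qed

\begin{cor}
  \begin{enumerate}
  \item[(a)] Let $R$ be a discrete valuation ring of mixed
    characteristic $(0,p)$. Let $x\in\glie(R)$ be a nilpotent section
    whose two values have centralizers of the same dimension. Then the
    geometric component group of the centralizer on the closed fiber is
    the quotient of that on the generic fiber by a normal $p$-subgroup.
  \item[(b)] Let $G$ be simple of exceptional type. For every nilpotent
    $x\in\glie_F$, the group $C_G(x)/C_G(x)^o$ depends only on the
    stratum of $x$, and is the quotient of the corresponding
    characteristic $0$ group by a normal $p$-subgroup.
  \end{enumerate}
\end{cor}

\begin{proof}
  (a) Let $\lambda$ belong to the label of the generic value of $x$. The
  map $G\times^P\glie(\geq2)\to\glie$ is proper over $\Z$, so its image
  contains both values of $x$. In characteristic $p$ this image is the
  closure of $\Sigma$. By the hypothesis on dimensions, the special value
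  of $x$ lies in the dense orbit. Now apply Theorems \ref{thm:B} and
  \ref{thm:D}.

  (b) The strata cover the nilpotent cone \cite{CP}, and in exceptional
  types each stratum contains at most two orbits \cite[\S2.5]{Pr25}.
  So every orbit is closed or dense in its stratum, and the same two
  theorems apply.
\end{proof}

\end{document}
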